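# Directed Percolation from Noiseless Constrained Spin Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deger, Lazarides and Roy [Phys. Rev. Lett. **129**, 190601 (2022)] gave numerical evidence that a deterministic, kinetically constrained Heisenberg spin system freezes through a directed percolation (DP) transition. We derive DP rigorously for their Hamiltonian, without noise or any mixing assumption. When the constraint acts on cells of $\ell^d$ spins and includes a spin's own cell, the activity converges to directed site percolation as $\ell\to\infty$, in every dimension and for all nondegenerate couplings. For $d\ge2$ the survival probability converges to the DP order parameter even when the infinite-time limit is taken first. For the original single-spin constraint in $d\ge 2$, we prove that an active phase exists and find a further transition, on the light cone, which is exactly DP at all times.

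---

A kinetic constraint forbids a local move unless its surroundings permit it. Such rules were devised for stochastic models of glasses [1,2], but they can also be imposed on deterministic equations of motion. In periodically driven classical Heisenberg spins, a sufficiently strong constraint stops the spreading of chaos [3]. Simulations in one and two dimensions show that the resulting transition has the exponents of directed percolation (DP) [4].

Can DP actually be derived from such dynamics? Percolation uses a fresh random number at every space-time point, whereas the spins have only their initial condition. A frozen spin remembers its state indefinitely, and some regular orbits stay active forever [4]. The Janssen–Grassberger conjecture [5,6], which concerns stochastic processes, does not settle the matter.

Here we give such a derivation. Our main result keeps the Hamiltonian of Ref. [4], at arbitrary fixed nondegenerate couplings, and imposes the constraint on cells of spins. For large cells the law of the activity converges to that of DP. This identifies all correlation and scaling functions, and not only three exponents. We also obtain exact DP statements for single-spin constraints, with no limit taken.

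In directed site percolation, each space-time site is independently open with probability $p$. A site is occupied if it is open and at least one of its parents at the previous time is occupied. Occupation can persist forever precisely when $p$ exceeds a threshold $p_c$ [7].

Consider unit spins $\vec S_i$ on $\mathbb Z^d$, driven alternately by $J\sum_{\langle i,j\rangle}S_i^zS_j^z+h\sum_iS_i^z$ and $\gamma\sum_iS_i^x$, each acting for unit time. We count time in periods. In one period an active spin evolves as

$$
\vec S_i(t+1)=\mathsf R_x[\gamma]\,\mathsf R_z[\kappa_i(t)]\,\vec S_i(t),\qquad \kappa_i(t)=J\sum_{j:\,|j-i|=1}S_j^z(t)+h, \tag{1}
$$

and an inactive spin does not move. We assume $J\ne0$ and $0<\gamma<\pi$, with $h$ arbitrary. The simulations of Ref. [4] correspond to $J=\pi$, $h=0.1\pi$, $\gamma=0.4\pi$.

A spin is *out* if it lies outside the cone of polar angle $\theta_c$, that is, if $S^z<\cos\theta_c$. The out directions form a cap about the south pole, with area fraction $\varepsilon=\cos^2(\theta_c/2)$.

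Divide the lattice into cubic cells of side $\ell$, labelled by $x\in\mathbb Z^d$. Set $\tau_x(t)=1$ if cell $x$ contains an out spin, and $\tau_x(t)=0$ otherwise. Given a finite neighbourhood $\mathcal N\subset\mathbb Z^d$, the spins of cell $x$ are active when

$$
\sigma_x(t)\equiv\max_{y\in x+\mathcal N}\tau_y(t)=1. \tag{2}
$$

The dynamics is deterministic, free of disorder and invariant under translations by whole cells. With $e_1,\dots,e_d$ the lattice unit vectors, we use three neighbourhoods:

$$
\mathcal N_{\rm FA}=\{\pm e_k\},\qquad \mathcal N_0=\{0,\pm e_k\},\qquad \mathcal N_\to=\{0,-e_k\}.
$$

The model of Ref. [4] is the case $\ell=1$, $\mathcal N=\mathcal N_{\rm FA}$.

Randomness enters only at $t=0$. For a set of cells $A$, the ensemble $\mathbb P_A$ consists of independent uniform spins, conditioned cell by cell on $\tau_x(0)=1$ for $x\in A$ and $\tau_x(0)=0$ otherwise. Thus $A=\mathbb Z^d$ is a fully active state, and $A=\{0\}$ is a seed in a frozen background. The natural control parameter is the probability that an unconditioned cell contains an out spin,

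$$
p=1-(1-\varepsilon)^{\ell^d}. \tag{3}
$$

When $\ell\to\infty$ we hold $p\in(0,1)$ fixed, so that $\ell^d\varepsilon\to-\ln(1-p)$.

We compare the spins with the stochastic automaton

$$
\tau_x(t+1)=\sigma_x(t)\,\eta(x,t+1)+[1-\sigma_x(t)]\,\tau_x(t), \tag{4}
$$

where the $\eta$'s are independent and equal 1 with probability $p$. For $\mathcal N_{\rm FA}$ this is the automaton introduced heuristically in Ref. [4], with $p$ and $1-p$ exchanged. For $\mathcal N_0$ the second term vanishes, and Eq. (4) is exactly directed site percolation in $d+1$ dimensions.

It is useful to recall what DP universality entails. With $\Delta=p-p_c$, the density of active sites in a system of linear size $L$, started fully active, is expected to obey

$$
\rho(t)\simeq t^{-\alpha}f\big(t|\Delta|^{\nu_t},\,tL^{-z}\big),\qquad \rho_\infty\sim\Delta^\beta,\quad \beta=\alpha\nu_t. \tag{5}
$$

The numerical estimates are $(\alpha,\nu_t,z)\approx(0.159,1.734,1.581)$ in 1+1D and $(0.451,1.295,1.76)$ in 2+1D [7]. We do not compute these numbers or prove Eq. (5) for DP itself. We prove that the spins have the law of DP, either exactly or in a limit, so that they inherit its scaling. Table I lists the results.

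| Result | Constraint | Cell side | Times | Identification |
|---|---|---|---|---|
| Theorem 1 | $\mathcal N_0$, $d\ge1$ | $\ell\to\infty$ | any finite | activity is $(d+1)$D DP |
| Theorem 1 | $\mathcal N_{\rm FA}$, $d\ge1$ | $\ell\to\infty$ | any finite | automaton of Ref. [4] |
| Theorem 2 | $\mathcal N_0$, $d\ge2$ | $\ell\to\infty$ | $t\to\infty$ first | DP order parameter |
| Theorem 3(a) | $\mathcal N_{\rm FA}$, $d\ge2$ | $\ell=1$ | all | front is $((d-1)+1)$D DP |
| Theorem 3(b) | $\mathcal N_\to$, $d\ge2$ | $\ell=1$ | all | whole cluster is $((d-1)+1)$D DP |

*Table I. Settings in which the deterministic dynamics is identified with a stochastic process.*

We begin with the large-cell limit.

**Theorem 1.** *Fix $d\ge1$, $\mathcal N$, $p\in(0,1)$, a finite set $\Lambda$ of cells and a time $N$. As $\ell\to\infty$, the law of $\{\tau_x(t):x\in\Lambda,\ t\le N\}$ under $\mathbb P_A$ converges in total variation, uniformly in $A$, to that of the automaton (4) started from $A$. The same holds on a torus of $L^d$ cells, for fixed $L\ge3$.*

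For $\mathcal N_0$, the density $\rho(t)$ therefore converges to the DP density for every $p$, $t$ and $L$. These are the curves from which all three scaling plots of Ref. [4] are built. The DP threshold corresponds to

$$
\pi-\theta_c\simeq 2\,[-\ln(1-p_c)]^{1/2}\,\ell^{-d/2}, \tag{6}
$$

independently of $J$, $h$ and $\gamma$.

The proof is in the Supplementary Material. Its mechanism is that the unconstrained dynamics preserves the uniform measure, so each rotation brings a new, sparse set of spins into the cap. We show that one visit to a small cap is unlikely to be followed soon by another nearby. Successive activations of a large cell then give asymptotically independent outcomes.

Finite times are not enough to establish a phase transition. At fixed $\ell$, a cell that has been activated many times might synchronise or settle onto a regular orbit. The next theorem shows that, for large cells, such memory does not change the order parameter.

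**Theorem 2.** *Let $d\ge2$, $\mathcal N=\mathcal N_0$, and let $A$ be finite and nonempty. Let $\Pi_\ell(p)$ be the $\mathbb P_A$-probability that the activity never ceases. Then for every $p\in(0,1)$,*

$$
\lim_{\ell\to\infty}\Pi_\ell(p)=\Pi_{\rm DP}(p), \tag{7}
$$

*where $\Pi_{\rm DP}$ is the survival probability of directed site percolation started from $A$. The probability that infinitely many cells become active has the same limit.*

The limit vanishes for $p\le p_c$ and is positive for $p>p_c$. For $A=\{0\}$, reversing the direction of open paths shows that $\Pi_{\rm DP}=\rho_\infty$. The limiting order parameter thus has exactly the critical point and the exponent $\beta$ of DP.

The proof, also in the Supplementary Material, assumes nothing about a cell after its first $N$ activations, for a suitable $N$. We show that a region activated $N$ times very likely causes its neighbour to be activated $N$ times. A Peierls argument then prevents the set of such regions from staying finite.

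We now turn to $\ell=1$ and $A=\{0\}$. Define the light-cone front

$$
\Phi_t=\{x\in\mathbb Z_{\ge0}^d:\ |x|_1=t,\ \vec S_x(t)\text{ is out}\}.
$$

Let $p_c^{\rm f}\in(0,1)$ be the threshold of directed site percolation on $\mathbb Z_{\ge 0}^d$, $d\ge2$, where $x$ has parents $x-e_k$. Finally, set

$$
p_{\rm f}(\theta_c)=1-\frac{2}{\pi(1-\cos\theta_c)}\int_0^{\theta_c}\psi(\theta)\sin\theta\,d\theta,\qquad \psi(\theta)=\arccos\!\Big(\cot\theta\,\tan\frac\gamma2\Big), \tag{8}
$$

with the argument of the arccosine clipped to $[-1,1]$.

**Theorem 3.** *Let $\ell=1$, $d\ge2$ and $A=\{0\}$.*

*(a) For the original constraint $\mathcal N_{\rm FA}$, the process $(\Phi_t)_{t\ge0}$ has exactly the law of the directed site percolation cluster of the origin with parameter $p_{\rm f}(\theta_c)$. This function crosses $p_c^{\rm f}$ at a single angle $\theta_{\rm f}$, with nonzero slope. For $\theta_c<\theta_{\rm f}$, the activity survives forever with positive probability.*

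*(b) For the oriented constraint $\mathcal N_\to$ and $\theta_c\ge\pi-\gamma/2$, the same law holds with $p_{\rm f}=\cot^2(\theta_c/2)$, and $\Phi_t$ contains every out spin. If $\tan^2(\gamma/4)>p_c^{\rm f}$, the transition between survival and complete freezing of a seed is therefore exactly DP, at $\cot^2(\theta_c/2)=p_c^{\rm f}$.*

*Proof.* For either constraint, the spins with $|x|_1>t$ have not moved by time $t$. Let $\mathcal F_t$ be generated by all initial $S^z$ components and by the initial azimuths $\varphi_y$ with $|y|_1\le t$. Equations (1) and (2) involve the neighbours only through $S^z$. By induction, all $S^z$ components at time $t$ are $\mathcal F_t$-measurable.

For $|x|_1=t+1$, put $\tilde\varphi_x=\varphi_x+\kappa_x(t)$. The shifts $\kappa_x(t)$ are $\mathcal F_t$-measurable, and the $\varphi_x$ in this shell are independent and uniform given $\mathcal F_t$. Hence so are the $\tilde\varphi_x$. Proceeding shell by shell, the points $(S^z_x(0),\tilde\varphi_x)$, $x\ne0$, are independent and uniform in the cone.

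Call $x$ open if $\mathsf R_x[\gamma]$ carries its point out of the cone. A site of the orthant with $|x|_1=t+1$ is active at time $t$ exactly when some $x-e_k$ belongs to $\Phi_t$. It then belongs to $\Phi_{t+1}$ exactly when it is open. This is directed site percolation.

The probability of being closed is the overlap area of two cones with axes at angle $\gamma$, divided by $2\pi(1-\cos\theta_c)$. At opening angle $\theta$, each boundary circle has an arc of length $2\psi(\theta)\sin\theta$ inside the other cone. The overlap therefore grows at rate $4\psi(\theta)\sin\theta$, which gives Eq. (8).

Thus $1-p_{\rm f}$ is a weighted average of the nondecreasing function $2\psi/\pi$, which vanishes exactly on $(0,\gamma/2]$. It follows that $p_{\rm f}=1$ up to $\gamma/2$ and has strictly negative derivative afterwards. It tends to 0 as $\theta_c\to\pi$. This proves (a).

In (b), the out cap is disjoint from its image under $\mathsf R_x[\gamma]$. Every out spin is active, so it re-enters the cone in one step. By induction, the out spins at time $t$ are precisely $\Phi_t$. Disjointness also gives $p_{\rm f}=\varepsilon/(1-\varepsilon)=\cot^2(\theta_c/2)$, whose largest value in the stated range is $\tan^2(\gamma/4)$. ∎

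For $d=2$, the known estimate $p_c^{\rm f}\approx0.7055$ [8] and Eq. (8) give $\theta_{\rm f}\approx0.32\pi$ at the couplings of Ref. [4]. At this angle the activity detaches from the light cone. It is distinct from the freezing transition found numerically at $0.7084\pi$ [4]. In part (b), the condition for $d=2$ is $\gamma\gtrsim0.89\pi$.

Several lines of earlier work bear on these results. DP exponents have been observed numerically in deterministic coupled map lattices [9,10]. The closest rigorous work is that of Gielis and MacKay [11], who designed piecewise linear maps isomorphic to stochastic automata. Bardet and Keller [12] and de Maere [13] proved phase transitions in related lattices. All three constructions use uniformly expanding maps, whereas our unconstrained map is smooth, volume preserving and not known to be mixing.

Our rare-event limit is in the spirit of the Boltzmann–Grad limit [14]. Poisson laws for visits to small sets are usually deduced from mixing in time [15,16]; here independence in space takes its place. Assigning each cell a stack of outcomes follows Diaconis and Fulton [17], and growing and steering occupied cubes follows Bezuidenhout and Grimmett [18]. DP on a front moving at maximal speed is known in stochastic growth [19,20] and random circuits [21]. Theorem 3 shows that the independence this requires holds exactly in a noiseless interacting spin system.

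In conclusion, we have derived DP from deterministic constrained spin dynamics, as a full space-time law for large cells and exactly on the light cone for single spins. We have not proved that the freezing transition of the original model, with $\ell=1$ and $\mathcal N_{\rm FA}$, is DP; that statement remains numerical. Even for large cells, $\mathcal N_{\rm FA}$ leads to an automaton in which an isolated site with $\tau=1$ cannot switch off in one step, so it is not literally percolation. Two further problems are to extend Theorem 2 to $d=1$, and to control the stationary density at fixed $\ell$. Both appear to require information about the long-time dynamics that our method avoids.

---

# Supplementary Material: Directed Percolation from Noiseless Constrained Spin Dynamics

## Absence of rapid returns to the cap

In this section we establish the one property of the Hamiltonian that goes beyond locality and volume preservation.

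Let $\mu$ be the product of uniform measures on the spheres, and let $F$ be one period of Eq. (1) with all spins active. After $n$ periods of $F$, a spin depends only on the initial spins within lattice distance $n$.

A period with any *prescribed* set of active spins preserves $\mu$. Indeed, the first rotation shifts azimuths by functions of the unchanged $S^z$ components, and the second rotation is rigid.

**Lemma 1.** *Under $F$, for every $n\ge1$ and $j\in\mathbb Z^d$,*

$$
\lim_{\varepsilon\to0}\mu\big(\vec S_j(n)\text{ is out}\ \big|\ \vec S_0(0)\text{ is out}\big)=0. \tag{S1}
$$

*Proof.* Fix $\vec S_0(0)$ at the south pole. Then $\vec S_j(n)$ is a real-analytic function of finitely many other initial spins. We claim, by induction on $n\ge1$ and for all $j$, that this function is not identically a pole.

For $(j,n)=(0,1)$ it is the south pole rotated by $\gamma$, which is not a pole.

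Otherwise, choose $e=\pm e_1$ with $j\cdot e\ge0$, and set $j_t=j+(n-t)e$ for $0\le t\le n$. Neither $j_0$ nor $j_1$ is the origin. Vary $u=S^z_{j_0}(0)\in(-1,1)$ at fixed azimuth, and put $a_t=\partial_uS^z_{j_t}(t)$, so that $a_0=1$.

Among $j_t$ and its neighbours, only $j_{t-1}$ depends on $u$ at time $t-1$. Writing $\vec v=\mathsf R_z[\kappa_{j_t}(t-1)]\vec S_{j_t}(t-1)$, we obtain

$$
\partial_u\vec v=Ja_{t-1}\,\hat z\times\vec v,\qquad a_t=J\sin\gamma\;v^x\,a_{t-1}. \tag{S2}
$$

All these functions are analytic on a connected manifold, so a product vanishes identically only if one factor does.

Suppose $a_{t-1}\not\equiv0$ but $a_t\equiv0$. Then $v^x\equiv0$. Since $\partial_uv^x=-Ja_{t-1}v^y$, also $v^y\equiv0$, so $\vec S_{j_t}(t-1)$ is identically a pole. For $t=1$ this is false because $j_1\ne0$. For $2\le t\le n$ it contradicts the induction hypothesis. Hence $a_n\not\equiv0$, which proves the claim.

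By analyticity, the set of other initial spins for which $S_j^z(n)=-1$ has measure zero. As $\varepsilon\to0$, uniform continuity confines the event in Eq. (S1) to neighbourhoods that shrink to this closed null set. ∎

## Emergence of the stochastic automaton

Here we prove Theorem 1. Fix $N\ge1$ and write $p_*=\min(p,1-p)$.

The *depth* of a spin is its lattice distance from the complement of its cell. The *skin* consists of the spins of depth at most $N$. Let $n_x(t)$ be the number of times before $t$ at which cell $x$ is active.

All spins of a cell are activated together. By induction on $n$, after $n$ activations a spin $i$ of depth greater than $n$ equals $(F^n\vec S(0))_i$, whatever the other cells do.

For $0\le n\le N$, define $\omega_x(n)=1$ if $(F^n\vec S(0))_i$ is out for some $i$ of depth greater than $N$ in cell $x$, and $\omega_x(n)=0$ otherwise. This *stack* depends only on the initial spins of cell $x$. As long as $n_x(t)\le N$,

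$$
\tau_x(t)=\max\big\{\omega_x(n_x(t)),\ \mathbf 1[\text{a skin spin of }x\text{ is out at time }t]\big\}. \tag{S3}
$$

Let $Y_x$ denote the initial spins of cell $x$ with depth at most $2N$.

**Lemma 2.** *There are $\zeta_\ell\to0$ such that, with $\mu$-probability at least $1-\zeta_\ell$, the following both hold:*

1. *No spin of $Y_x$ is out.*
2. *The conditional law of $\omega_x$ given $Y_x$ is within total variation distance $\zeta_\ell$ of $N+1$ independent Bernoulli($p$) variables.*

We call such a cell *regular*.

*Proof.* Define $\omega'_x$ like $\omega_x$, but using only depths greater than $3N$. It is independent of $Y_x$. There are $O(\ell^{d-1})$ spins of depth at most $3N$, and $F$ preserves $\mu$. Hence $\mu(\omega_x\ne\omega_x')=O(\ell^{d-1}\varepsilon)=O(1/\ell)$. The same bound holds for the probability that $Y_x$ contains an out spin.

It follows that the mean total variation distance between the conditional law of $\omega_x$ and the law of $\omega'_x$ is $O(1/\ell)$. By Markov's inequality, it suffices to show that $\omega'_x$ converges in law to independent Bernoulli($p$) variables.

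We use the Chen–Stein theorem [22, Theorem 2]. Suppose each indicator $I_a$ of a finite family is independent of all those outside a set $B_a\ni a$. Then the family is within total variation distance $4(b_1+b_2)$ of independent Poisson variables with the same means, where

$$
b_1=\sum_a\sum_{b\in B_a}\langle I_a\rangle\langle I_b\rangle,\qquad b_2=\sum_a\sum_{b\in B_a\setminus\{a\}}\langle I_aI_b\rangle .
$$

Let $I_{(i,n)}$ indicate that $(F^n\vec S(0))_i$ is out, for $n\le N$ and $i$ of depth greater than $3N$. Let $B_{(i,n)}$ contain all $(i',n')$ with $|i-i'|_1\le2N$; its size is bounded independently of $\ell$.

Each mean is $\varepsilon$, so $b_1=O(\ell^d\varepsilon^2)\to0$. For distinct indices at equal times, $\langle I_aI_b\rangle=\varepsilon^2$. At unequal times, invariance of $\mu$ and Lemma 1 give $\langle I_aI_b\rangle=o(\varepsilon)$. Thus $b_2=o(\ell^d\varepsilon)\to0$.

The total counts at $n=0,\dots,N$ therefore converge to independent Poisson variables of mean $-\ln(1-p)$. Each is nonzero with probability $p$. ∎

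Under $\mathbb P_A$ the cells remain independent, and each is irregular with probability at most $\zeta_\ell/p_*$. In a regular cell $\tau_x(0)=\omega_x(0)$, so given $Y_x$ the conditioning only fixes $\omega_x(0)$. Consequently, uniformly over regular $Y_x$, the conditional law of $\omega_x(1),\dots,\omega_x(N)$ converges to independent Bernoulli($p$) variables.

*Proof of Theorem 1.* We first show that skins are unlikely to matter. Take $\ell>N$. Up to time $N$, the spins of cell $x$ are determined by the initial spins and activation histories of the $3^d$ cells touching or equal to it.

There are at most $2^{3^dN}$ such histories. For each prescribed history the evolution preserves $\mu$, so a given spin at a given time is out with $\mu$-probability $\varepsilon$. On these cells, $\mathbb P_A$ has density at most $p_*^{-3^d}$ with respect to $\mu$. A union bound gives

$$
\mathbb P_A(\text{a skin spin of }x\text{ is out at some }t\le N)\le p_*^{-3^d}\,2^{3^dN}(N+1)\,\varepsilon\,O(\ell^{d-1})=O(1/\ell).
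$$

Let $\Lambda'$ be the finite set of cells that can be reached from $\Lambda$ in at most $N$ steps of $\mathcal N$. With probability tending to one, Eq. (S3) reduces to $\tau_x(t)=\omega_x(n_x(t))$ for all $x\in\Lambda'$ and $t\le N$. Together with Eq. (2), this makes the history on $\Lambda$ a fixed function of the stacks in $\Lambda'$.

If the stack entries $\omega_x(n)$, $n\ge1$, are independent Bernoulli($p$) variables, the same function produces the automaton (4), because each activation reads an unused entry. Lemma 2 now gives the convergence. All estimates are uniform in $A$ and apply unchanged on the torus. ∎

## Survival at infinite time

In this section we prove Theorem 2, so $\mathcal N=\mathcal N_0$ and $d\ge2$.

An *open path* moves by an element of $\mathcal N_0$ at each time step, and all its sites after the starting point are open. We use three published facts about directed site percolation with parameter $q$.

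- **(F1)** If $q>p_c$, then almost surely on survival from a single site, every site is eventually occupied.
- **(F2)** If $q>p_c$, there is $u>0$ such that, for every nonempty open $O\subset[-u,u]^d$, the cone $\{(x,t):t>0,\ x\in tO\}$ almost surely contains an infinite open path.
- **(F3)** There is no survival at $q=p_c$.

Facts (F1) and (F2) follow from Theorem 1 of Ref. [23]. The limit shape in that theorem is convex with nonempty interior, and by reflection symmetry it contains a neighbourhood of the origin. Fact (F3) is due to Refs. [18,24]; see also [23].

The upper bound in Eq. (7) is immediate. Survival forever implies survival to time $t$, which involves finitely many cells. Apply Theorem 1 and then let $t\to\infty$, to get $\limsup_\ell\Pi_\ell\le\Pi_{\rm DP}$. By (F3), it remains to prove the lower bound for $p>p_c$. Fix $q\in(p_c,p)$.

**A percolation estimate.** Group the cells into cubic *boxes* of side $M$. Let $b,b'$ be boxes sharing a face, let $D=b\cup b'$, and let $o$ be the centre of $b'$. A *central cube* is a set $y+[-r,r]^d$ of cells with $|y-o|_\infty\le M/4$.

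**Lemma 3.** *For percolation with parameter $q$, there are $c\in(0,1)$ and an integer $K$ with the following property. For every $\delta>0$ and integer $k\ge1$, one can choose $r$ and $M$ so that, with $T=KM$ and $N=kT$:*

*(i) For each $y\in b$, with probability at least $c$, the open paths in $D$ whose first step is $(y,0)\to(y,1)$ occupy a whole central cube at some time $t\le T$.*

*(ii) From any central cube, with probability at least $1-\delta$, some open path of $N$ steps stays in $b'$.*

*Proof.* Choose $K\ge\max(4d,2/u)$, and partition $(-2/K,2/K)^d$, up to boundaries, into open grid cubes $O$ of side $1/(32K)$.

By (F2), each $O$ has a point $(y_O,s_O)$ in its cone from which, with positive probability, an infinite open path stays in that cone. Since $|y_O|_1\le s_O/2$, this point can be joined to $(0,0)$ by a path that first waits one step and stays in the rectangle spanned by $0$ and $y_O$. That path is open with probability $q^{s_O}$, independently of the continuation. Let $2c>0$ be the smallest probability of the combined event over the finitely many $O$. It does not depend on $\delta$, $k$, $r$ or $M$.

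We next choose $r$. Apply (F2) to $(-a,a)^d$ with $a=\min\{u,1/(8kK)\}$, and translate the starting point. For some constant $C$, with positive probability an infinite open path from $(0,0)$ satisfies $|x_t|_\infty\le at+C$ for all $t$.

By ergodicity under spatial translations, we can choose $r\ge1$ so that, with probability at least $1-\delta$, a translate of such a path starts in $[-r,r]^d$. Started in a central cube, this path stays within $M/4+r+C+M/8$ of $o$ for $N$ steps. This proves (ii) for large $M$.

For (i), note that $|o-y|_\infty\le3M/2$. Hence some grid cube satisfies

$$
y+TO\subset o+(-M/16,M/16)^d .
$$

The region $D$ is a rectangular block. By convexity, for large $M$ the path associated with $O$, translated by $y$, stays in $D$ up to time $T$. For $15T/16\le t\le T$ it lies within $3M/32+M/16<M/4$ of $o$. Thus, with probability at least $2c$, the occupied set comes within $M/4$ of $o$ at all these times.

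Whenever it does so, it fills a central cube $dr$ steps later with conditional probability at least $q^{dr(2r+1)^d}$. The interval $[15T/16,T]$ contains a number of disjoint opportunities that diverges with $M$. For large $M$, the probability of having all these opportunities and missing every one is at most $c$. This proves (i). ∎

**Coupling to the spins.** Take $N$ from Lemma 3, and use it to define the stacks and regular cells of the previous section. Add independent uniform variables $V(x,t)\in[0,1]$. These serve only for the comparison and do not affect the dynamics.

Let $\mathcal G_t$ be generated by:

- all the $Y_x$;
- the entries $\omega_x(n)$ with $n\le\min\{n_x(t),N\}$;
- all initial spins of the cells with $n_x(t)>N$;
- the variables $V$ up to time $t$.

The history of $\tau$ up to time $t$ is $\mathcal G_t$-measurable. To see this, note inductively that in a cell with $n_x(t)\le N$ the current spins of depth at most $2N-n_x(t)$ are known. These include the skin, so Eq. (S3) determines $\tau_x$. In a cell with $n_x(t)>N$, every spin can be reconstructed, since its evolution uses only depth-one spins of adjacent cells.

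What is revealed at each step is decided by earlier information. Given $\mathcal G_t$, the initial data of different cells therefore remain independent, each conditioned only on what has been revealed about that cell.

Suppose $x$ is regular and active at time $t$, with $n_x(t)<N$. Let $\pi_x$ be the conditional probability, given $\mathcal G_t$, that its next stack entry is 1. Every stack string has limiting probability at least $p_*^N$, so Lemma 2 implies $\pi_x\ge q$ for all large $\ell$, uniformly. Define

$$
\eta(x,t+1)=\omega_x(n_x(t)+1)\,\mathbf 1[V(x,t+1)\le q/\pi_x].
$$

For every other cell, put $\eta(x,t+1)=\mathbf 1[V(x,t+1)\le q]$. Given $\mathcal G_t$, the variables $\eta(\cdot,t+1)$ are independent Bernoulli($q$). They define the open sites used below. By Eq. (S3),

$$
x\text{ regular},\quad \sigma_x(t)=1,\quad n_x(t)<N\quad\Longrightarrow\quad\tau_x(t+1)\ge\eta(x,t+1). \tag{S4}
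$$

**Boundaries of the active region.** A box is *busy* at time $t$ if one of its cells is active. It is *hot* if it is busy at $N$ or more times during the entire evolution. An ordered pair $(b,b')$ of face-adjacent boxes is *bad* if $b$ is hot and $b'$ is not.

**Lemma 4.** *For all large $\ell$, any $n$ fixed pairs with no box in common are all bad with probability at most $w^n$, where*

$$
w=(1-c)^k+\delta+2M^d\zeta_\ell/p_* .
$$

*Proof.* For each pair we run up to $k$ trials. A trial starts at the first busy time $s$ of $b$ not covered by earlier trials, and covers the times $s,\dots,s+T-1$. Choose an active cell $y\in b$ by a fixed rule, and follow the open paths in $D$ whose first step is $(y,s)\to(y,s+1)$.

The trial succeeds if these paths fill a central cube by time $s+T$. At the first success we stop the trials and start a final stage from that cube. The final stage succeeds if an open path stays in $b'$ for $N$ further steps.

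Suppose the pair is bad and all its cells are regular. Since $b$ is hot and $N=kT$, all $k$ trials take place unless one succeeds earlier. Before any time covered by a trial, $b$ has been busy fewer than $N$ times. The box $b'$ is never busy $N$ times.

Hence Eq. (S4) applies along all the paths considered, and every site they reach has $\tau=1$. A successful final stage would then make $b'$ hot. So either all $k$ trials fail, or the final stage fails.

To combine different pairs, put $w_j=\delta+(1-c)^j$. For a pair containing an irregular cell, set $W(t)\equiv1$. For any other pair, define $W(t)$ as follows:

- While waiting with $j$ trials left, including the instant a trial starts, $W=w_j$.
- During a trial with $j$ further trials in reserve, $W=\delta P_t+w_j(1-P_t)$. Here $P_t$ is the conditional probability, given $\mathcal G_t$, that this trial succeeds.
- After a successful trial, $W$ is the conditional probability that the final stage fails.

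By Lemma 3, $W$ is a nonnegative supermartingale. At the start of a trial this uses $c\delta+(1-c)w_j=w_{j+1}$, and at a success it uses part (ii) of that lemma.

Moreover, $W(t+1)$ is determined by $\mathcal G_t$ and the variables $\eta(\cdot,t+1)$ in $D$. For disjoint pairs these updates are conditionally independent, so the product of the $W$'s is also a supermartingale.

The initial values are independent, each with mean at most $w$. For a bad pair, $W(t)\ge1$ for all sufficiently large $t$. Fatou's lemma gives the bound $w^n$. ∎

*Proof of Theorem 2.* Suppose the set of hot boxes is finite and contains the block $\{-m,\dots,m\}^d$ of boxes. Consider its connected component containing this block. The edges from that component to the infinite component of its complement form a minimal cutset separating the origin from infinity.

Every edge of the cutset is a bad pair. Since $d\ge2$, the cutset has $n\ge2m+1$ edges. At least $n/(4d)$ of them can be chosen with no box in common. The number of such cutsets with $n$ edges is at most $C_d^{\,n}$, for a constant $C_d$ depending only on $d$ [25].

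Choose $k$ large and $\delta$ small, then $r$, $M$ and $N$ by Lemma 3, and finally $\ell_0$. We can do this so that $C_d\,w^{1/(4d)}\le1/2$ for all $\ell\ge\ell_0$. Lemma 4 then gives, for every $m$ and $\ell\ge\ell_0$,

$$
\mathbb P_A\big(\text{the block is hot and only finitely many boxes are hot}\big)\le\sum_{n\ge2m+1}2^{-n}=4^{-m}. \tag{S5}
$$

It remains to estimate the probability that the block is hot. In percolation with parameter $p$, whenever the process is alive, (F1) gives a fixed positive lower bound on the conditional probability that a prescribed site is occupied later. By Lévy's zero–one law, on survival every site is occupied infinitely often.

Consequently, the percolation probability that every box of the block is busy at least $N$ times by time $t$ has a limit of at least $\Pi_{\rm DP}(p)$ as $t\to\infty$. For fixed $t$, Theorem 1 applies to this event. Combining this with Eq. (S5),

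$$
\liminf_{\ell\to\infty}\mathbb P_A(\text{infinitely many boxes are hot})\ge\Pi_{\rm DP}(p)-4^{-m}.
$$

Now let $m\to\infty$. Infinitely many hot boxes imply that infinitely many cells become active. Since $A$ is finite and activity spreads at finite speed, this implies that the activity never ceases. Together with the upper bound, this proves both statements of Theorem 2. ∎
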